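\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof of the characterisation of generic infinitesimal rigidity for rotational groups in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the characterisation, by sparsity counts on gain graphs, of the symmetry-generic infinitesimally rigid plane frameworks with rotational symmetry of odd order, where a joint is allowed at the centre. The result is due to La Porta and Schulze, and to Ikeshita and Tanigawa for free actions, for orders below $1000$. Our proof covers every odd order. It works with the stress of a circuit, and needs no Henneberg-type construction, no list of base graphs and no computer check. La Porta and Schulze also state the characterisation for the orders $4$ and $6$. We show that these two cases are false as stated, and we prove corrected versions by the same method.
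\end{abstract}

\noindent\textbf{Keywords}: infinitesimal rigidity; rotational symmetry; gain graph; sparsity counts; equilibrium stress.

\section{Introduction}

Symmetry can make a bar-joint framework infinitesimally flexible even though its graph is generically rigid. It is therefore natural to ask which graphs are infinitesimally rigid when their joints are placed as generically as a given symmetry allows. For a rotation of order $k$ in the plane, the question splits into $k$ rank problems, one for each character $\rho_j$ of the group, and each of these lives on a group-labelled quotient graph, or gain graph.

Schulze and Tanigawa \cite{ST} set up this approach and settled the orders $2$ and $3$ for free actions. The problem for the trivial character is that of forced symmetry, which was solved in \cite{MT,JKT}; a short algebraic proof for that character was found by Bernstein \cite{Ber}. The other characters need finer counts, introduced by Ikeshita and Tanigawa \cite{Ike,IT}, and these were shown in \cite{Ike} to be sufficient for free actions of odd order below $1000$. The bound comes from a computer check of the base graphs of a recursive construction, and it was conjectured to be unnecessary (see \cite[Section 7]{LS}).

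La Porta and Schulze \cite{LS0,LS} allowed a joint at the centre of rotation. Their main result \cite[Theorem 7.6]{LS} is stated for odd $5\leq k<1000$ and for $k=4,6$. Its proof is a long analysis of the subgraphs that can block a Henneberg-type reduction. It takes as input the characters $\rho_0,\rho_{\pm1}$ from \cite{LS0}, and the free case from \cite{Ike} and, for $k=4,6$, from work of Clinch and Tanigawa, which we know only through \cite{LS}.

Here we give one argument for all characters, with or without a central joint, that uses none of these results. For odd $k$ it proves \cite[Theorem 7.6]{LS} with no upper bound on $k$. For $k=4,6$ that theorem cannot be proved as stated, because it has counterexamples. Its count for $\rho_{\pm1}$ misses a condition on subgraphs whose gain group has order $2$. With this condition added, we prove the theorem for $k=6$. For $k=4$, one further family of subgraphs must be excluded, and we determine that family. The complete statement is Theorem~\ref{thm:main}.

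The idea is as follows. Differentiating the stress of a circuit shows that it is in equilibrium for the velocities of every motion, as well as for the positions. From this we find a vertex whose neighbourhood moves as a rigid body. Eliminating such vertices one at a time shows that the whole circuit lifts into a single rigid body, and the counts then record how many motions that body can have. The computer check is replaced by one application of the Galois automorphism that squares the roots of unity of odd order.

Several ingredients come from earlier work. That the stresses of a generic framework are also in equilibrium for its motions is a basic idea in global rigidity \cite{Con,Gar}. The decomposition into rigid bodies goes back to Lov\'asz and Yemini \cite{LY}, and isotropic coordinates are used as in \cite{Ber}. The motion along a conic in Section~\ref{sec:stiff} is the one known for bipartite frameworks \cite{BR,Whi}. Double cycles appear as exceptional graphs for dihedral groups in \cite{JKT}.

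Sections~\ref{sec:inf} and~\ref{sec:gain} fix notation and derive the counts. In Section~\ref{sec:stiff} we find a vertex with a rigid neighbourhood, and in Section~\ref{sec:red} we eliminate it. The characterisations are proved in Section~\ref{sec:final}, and the counterexamples are given in Section~\ref{sec:even}.

\section{Infinitesimal rigidity of symmetric frameworks}\label{sec:inf}

Let $k\geq4$, let $\gamma=\exp(2\pi\mathrm{i}/k)$, and let $\Gamma=\langle\gamma\rangle$ act on the plane by rotations about the origin. A \emph{$\mathcal{C}_k$-symmetric framework} $(\tilde G,p)$ consists of a finite simple graph $\tilde G$ with an action of $\Gamma$, and an injective map $p:V(\tilde G)\to\mathbb{R}^2$ with $p_{gv}=gp_v$ for all $g\in\Gamma$. A vertex at the origin, if there is one, is called \emph{fixed} and denoted by $v_0$. All other vertices are \emph{free}, and we assume that there is at least one. For even $k$, we write $-v$ for the image of $v$ under the half-turn $-1\in\Gamma$.

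An \emph{infinitesimal motion} assigns velocities $m_v$ to the vertices so that the \emph{strain} $(p_u-p_w)\cdot(m_u-m_w)$ vanishes on every edge $uw$. The framework is \emph{infinitesimally rigid} if every such motion comes from an infinitesimal isometry of the plane. It is \emph{$\mathcal{C}_k$-generic} if this linear system has the largest rank possible for the given graph and action. Infinitesimal rigidity is the same for all such frameworks. So we choose a representative in each free orbit, and assume from now on that the coordinates of the representatives are algebraically independent over the algebraic numbers $\overline{\mathbb{Q}}$.

\begin{lemma}\label{lem:col}
Three distinct vertices are collinear only if they are of the form $v_0,v,-v$.
\end{lemma}
\begin{proof}
If some free orbit contains exactly one of the three, then that vertex is generic with respect to the other two. Otherwise, either all three lie on a circle, or they are $v_0,v,gv$, which are collinear only for $g=-1$.
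\end{proof}

We allow complex velocities, and give the vector $(X,Y)$ the coordinates $(x,y)=(X+\mathrm{i}Y,X-\mathrm{i}Y)$. Thus $p_v=(x_v,y_v)$, and these coordinates of the representatives are again algebraically independent. After doubling the bilinear inner product, we have
\[
(x,y)\cdot(x',y')=xy'+yx',\qquad g(x,y)=(gx,g^{-1}y).
\]
Put $J(x,y)=(x,-y)$. Then $z\cdot Jz'=-z'\cdot Jz$, and the vectors orthogonal to $z\neq0$ are the multiples of $Jz$. The \emph{trivial motions} are the maps
\[
\mu(z)=\tau Jz+c,\qquad \tau\in\mathbb{C},\quad c=(c_1,c_2)\in\mathbb{C}^2,
\]
and each is determined by its values at two points. We say that $m$ is \emph{trivial on} a vertex set $B$ if, for some such $\mu$, we have $m_v=\mu(p_v)$ for all $v\in B$. Since a non-degenerate triangle is infinitesimally rigid, this holds whenever $B$ is not collinear and all pairs in $B$ have zero strain.

Fix $j$ modulo $k$, and let $\chi(g)=g^{-j}$, the conjugate of the character $\rho_j$. A \emph{$\rho_j$-symmetric field}, or just a \emph{field}, is an assignment of velocities with
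\[
m_{gv}=\chi(g)\,g\,m_v\qquad\text{for all $g\in\Gamma$ and all $v$}.
\]
The space of infinitesimal motions is $\Gamma$-invariant, so it is the direct sum of its $\rho_j$-symmetric parts. The trivial motions $Jz$, $(1,0)$ and $(0,1)$ are $\rho_j$-symmetric for $j=0$, $1$ and $-1$, respectively. A field is determined by arbitrary velocities at the free representatives, together with $m_{v_0}$. This last velocity is zero unless $j=\pm1$, when it is any multiple of the corresponding translation.

\section{Gain graphs}\label{sec:gain}

The \emph{gain graph} $G$ of $\tilde G$ is the quotient multigraph, whose vertices we identify with their representatives. The orbit of an edge $\{u,gw\}$, with $u,w$ free representatives, is an edge from $u$ to $w$ with \emph{gain} $g$. By an \emph{edge} we shall mean the orbit of any pair of distinct vertices of $\tilde G$, whether or not it belongs to $G$. The pairs in the orbit are its \emph{lifts}.

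For an edge set $X$, let $\tilde X$ be the graph formed by all lifts of its edges, and let $n(X)$ be the number of free vertices of $X$. Put $\epsilon(X)=1$ if $v_0\in V(X)$ and $j=\pm1$, and $\epsilon(X)=0$ otherwise. We define $n(G)$ and $\epsilon(G)$ in the same way, including isolated vertices. The fields on $V(\tilde X)$ form a space of dimension $2n(X)+\epsilon(X)$.

The \emph{row} $R_e$ of an edge $e$ is the strain of a chosen lift, viewed as a linear form on fields. Applying $g$ to the lift multiplies the row by $\chi(g)$. These are the rows of the orbit rigidity matrices of \cite{ST,LS0}. A \emph{motion of $X$} is a field on $V(\tilde X)$ on which the rows of $X$ vanish, and a \emph{stress} is a linear dependence among rows. We call $X$ \emph{independent} if its rows are, and a \emph{circuit} if it is minimally dependent. Circuits are connected.

By Section~\ref{sec:inf}, $(\tilde G,p)$ is infinitesimally rigid if and only if, for every $j$, the rows of $G$ have rank
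\begin{equation}\label{eq:N}
N_j=\begin{cases}2n(G)+\epsilon(G)-1&\text{if }j\in\{0,1,-1\},\\ 2n(G)&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Gain sparsity}

Let $X$ be a non-empty connected edge set. Its \emph{gain group} $\langle X\rangle$ is generated by the gains of the closed walks in $X$ that avoid $v_0$. By following a spanning forest of $X-v_0$, we can choose the representatives so that all gains lie in $\langle X\rangle$. We call $X$ \emph{balanced} if $\langle X\rangle$ is trivial.

We call $X$ \emph{near-balanced} if it is unbalanced, $v_0\notin V(X)$, and some set $B\subseteq V(\tilde X)$, which meets one orbit twice and every other orbit once, contains a lift of every edge of $X$. This is the notion of \cite{IT}: splitting one vertex makes $X$ balanced. The definition in \cite{LS} differs only when $|\langle X\rangle|\leq3$, where it has no effect on what follows.

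\begin{definition}\label{def:sparse}
Let $\ell=|\langle X\rangle|$. If $v_0\notin V(X)$, let $\beta_j(X)$ be the number of $i\in\{-1,0,1\}$ with $j\equiv i\pmod\ell$, except that $\beta_j(X)=1$ if this number is zero and $X$ is near-balanced. If $v_0\in V(X)$, let $\beta_j(X)=1$ if $j\equiv0\pmod\ell$, and $\beta_j(X)=0$ otherwise. An edge set is \emph{$j$-sparse} if
\[
|X|\leq2n(X)-\beta_j(X)
\]
for all its non-empty connected subsets $X$. A spanning subgraph of $G$ is \emph{$j$-tight} if it is $j$-sparse and has $N_j$ edges.
\end{definition}

\begin{remark}\label{rem:dict}
These counts correspond to those of \cite{LS} as follows.
\begin{itemize}
\item For $2\leq j\leq k-2$, the bound is the number $2|V(X)|-3+\alpha_k^j(X)$ of \cite{LS}. So $j$-tight means $\mathbb{Z}_k^j$-gain tight, where, as in the proofs of \cite{LS}, a tight spanning subgraph is understood to have $2n(G)$ edges.
\item For $j=0$, $j$-tight means $(2,0,3,1)$-gain tight.
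\item For $j=\pm1$ and odd $k$, $j$-tight means $(2,1,3,1)$-gain tight. For even $k$ it means this together with
\begin{equation}\label{eq:missing}
|X|\leq2n(X)-2\qquad\text{whenever $v_0\notin V(X)$ and $|\langle X\rangle|=2$.}
\end{equation}
Condition \eqref{eq:missing} is absent from the count for $\rho_{\pm1}$ in \cite{LS}.
\end{itemize}
\end{remark}

\subsection{The motions of a single body}

The next lemma is the source of all the counts.

\begin{lemma}\label{lem:body}
Let $X$ be a non-empty connected edge set, and let $B\subseteq V(\tilde X)$ contain a lift of every edge of $X$. Let $U(B)$ be the space of fields on $V(\tilde X)$ that are trivial on $B$. Then $\dim U(B)\leq\beta_j(X)+\epsilon(X)$, and equality holds for some choice of $B$.
\end{lemma}
\begin{proof}
Call $(v,g)$ a \emph{pin} of $B$ if $g\neq1$ and $v,gv\in B$. Since $B$ meets every orbit of $\tilde X$, we may identify $U(B)$ with the space of trivial motions $\mu$ such that $\mu(gp_v)=\chi(g)g\mu(p_v)$ for every pin. In coordinates, this says
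\begin{equation}\label{eq:pin}
\tau(1-\chi(g))\,gx_v+c_1(1-g\chi(g))=0,\qquad
-\tau(1-\chi(g))\,g^{-1}y_v+c_2(1-g^{-1}\chi(g))=0.
\end{equation}
Choosing the representatives in $B$ shows that the elements $g$ occurring in pins at free vertices generate a group containing $\langle X\rangle$. If $v_0\in B$, then $(v_0,g)$ is a pin for every $g\neq1$. Let $\ell=|\langle X\rangle|$.

Suppose first that $\tau(1-\chi(g))=0$ for every $\mu\in U(B)$ and every pin at a free vertex. Then $\tau=0$ unless $j\equiv0\pmod\ell$. By \eqref{eq:pin}, $c_1=0$ unless $j\equiv1$, and $c_2=0$ unless $j\equiv-1$. These last two congruences are modulo $\ell$, or modulo $k$ if $v_0\in B$. The bound follows.

Otherwise, there are $\mu\in U(B)$ with $\tau\neq0$ and a pin $(v,g)$ with $v$ free and $\chi(g)\neq1$. All four terms in \eqref{eq:pin} are then non-zero. Hence $\dim U(B)=1$, and $v_0\notin B$ because $c_1c_2\neq0$. Every pin $(w,h)$ has $\chi(h)\neq1$, since otherwise $c_1(1-h)=0$. So $c_1/\tau$ is a non-zero algebraic multiple of $x_w$, and genericity gives $w\in\Gamma v$. Moreover, by symmetry, $|\tau x_w+c_1|$ is the same for all $w\in B\cap\Gamma v$. These vertices thus lie on a circle centred at $-c_1/\tau\neq0$ and on a circle centred at $0$, so there are only two of them. Hence $X$ is balanced or near-balanced, and $\beta_j(X)\geq1$.

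For equality, choose the representatives so that all gains lie in $\langle X\rangle$. Let $B$ consist of their $\langle X\rangle$-orbits, including $v_0$ if it is a vertex of $X$. Those of $Jz$, $(1,0)$, $(0,1)$ that are permitted by the congruences above satisfy \eqref{eq:pin}. This gives equality except in the near-balanced case of Definition~\ref{def:sparse}. There we take the set $B$ that witnesses near-balancedness, for which \eqref{eq:pin} amounts to two homogeneous equations in three unknowns.
\end{proof}

\begin{corollary}\label{cor:count}
\emph{(i)} Every independent edge set is $j$-sparse.

\emph{(ii)} Let $C$ be a circuit. If all motions of $C$ are trivial on a set $B\subseteq V(\tilde C)$ containing a lift of every edge of $C$, then $C$ is not $j$-sparse.
\end{corollary}
\begin{proof}
Every field in $U(B)$ is a motion of $X$. So the rows of $X$ have rank at most $2n(X)-\beta_j(X)$, which gives (i). In (ii), the motions of $C$ form a subspace of $U(B)$ of dimension $2n(C)+\epsilon(C)-|C|+1$. Hence $|C|>2n(C)-\beta_j(C)$.
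\end{proof}

\section{A circuit has a stiff vertex}\label{sec:stiff}

From now on, $k$ is odd or $k\in\{4,6\}$. In this section $C$ is a circuit with at least two edges, and $n=n(C)$. Degrees and neighbourhoods $N(v)$ are taken in $\tilde C$, and $N[v]=N(v)\cup\{v\}$. A free vertex $v$ is \emph{stiff} if every motion of $C$ is trivial on $N[v]$.

\subsection{The stress of a circuit}

Let $q$ range over all maps $V(\tilde C)\to\mathbb{C}^2$ with $q_{gv}=gq_v$. By Cramer's rule, the coefficients of the stress of $C$ can be taken to be polynomials over $\overline{\mathbb{Q}}$ in the coordinates of the representatives. Spreading each coefficient over the lifts of its edge gives polynomials $\omega_{uw}(q)$, for $uw\in E(\tilde C)$, such that $\omega_{uw}(p)\neq0$, $\omega_{gu,gw}=\chi(g)^{-1}\omega_{uw}$, and
\begin{equation}\label{eq:id}
\sum_{uw\in E(\tilde C)}\omega_{uw}(q)\,(q_u-q_w)\cdot(m_u-m_w)=0\qquad\text{for all $q$ and all fields $m$}.
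\end{equation}
(The lifts of a loop of gain $-1$ are fixed by the half-turn. This causes no conflict, because its row is non-zero, which forces $\chi(-1)=1$.) We write $\omega_{uw}$ for the value at $p$ when no argument is shown.

\begin{lemma}\label{lem:eq}
If a field $m$ is an infinitesimal motion of $(\tilde C,q)$, then every free vertex $v$ satisfies
\[
\sum_{w\in N(v)}\omega_{vw}(q)(q_v-q_w)=0\qquad\text{and}\qquad\sum_{w\in N(v)}\omega_{vw}(q)(m_v-m_w)=0.
\]
\end{lemma}
\begin{proof}
For the first equation, apply \eqref{eq:id} to the fields supported on $\Gamma v$. For the second, differentiate \eqref{eq:id} with respect to $q$, in a symmetric direction $q'$ supported on $\Gamma v$. The derivatives of the $\omega_{uw}$ are multiplied by strains, which vanish. What remains is $k\,q'_v\cdot\sum_w\omega_{vw}(q)(m_v-m_w)=0$, and $q'_v$ is arbitrary.
\end{proof}

\subsection{Circuits with no stiff vertex}

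\begin{definition}
Let $k=4$. An \emph{odd double cycle} is obtained from a cycle on free vertices, of odd length at least $3$ and of gain $\gamma^{\pm1}$, by adding to each edge of gain $g$ a parallel edge of gain $-g$.
\end{definition}

\begin{proposition}\label{prop:stiff}
The circuit $C$ has a stiff vertex, unless $(k,j)=(4,2)$ and $C$ is an odd double cycle.
\end{proposition}
\begin{proof}
Suppose that no vertex is stiff. A motion $m$ of $C$ gives each edge of $\tilde C$ an angular velocity $t_{uw}$, defined by $m_u-m_w=t_{uw}J(p_u-p_w)$. We have $t_{gu,gw}=\chi(g)t_{uw}$, and $m$ is trivial on $N[v]$ if and only if $t$ is constant on the edges at $v$. When a free vertex $v$ is understood, we write $d_w=p_v-p_w$, and we let $\mathbb{F}$ be the extension of $\overline{\mathbb{Q}}$ generated by the coordinates of the vertices outside $\Gamma v$. Lemma~\ref{lem:eq} gives
\begin{equation}\label{eq:t}
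\sum_{w\in N(v)}\omega_{vw}(t_{vw}-\tau)\,d_w=0\qquad\text{for every }\tau\in\mathbb{C}.
\end{equation}

\medskip\noindent\textbf{Step 1: $\tilde C$ is $4$-regular.}
Suppose that a free vertex $v$ has degree at most $3$. By Lemma~\ref{lem:col}, it has a neighbour $u$ such that the vectors $d_w$, for $w\neq u$, are linearly independent. Taking $\tau=t_{vu}$ in \eqref{eq:t} shows that $v$ is stiff. So all free vertices have degree at least $4$.

Besides $\epsilon(C)$ translations, $C$ has a non-trivial motion. Thus $2n+\epsilon(C)-|C|+1\geq\epsilon(C)+1$, that is, $|C|\leq2n$. The degrees of the $n$ free representatives add up to at most $2|C|$, and to less if $C$ has an edge at $v_0$ or a loop of gain $-1$. Hence $C$ has no such edge, $\tilde C$ is $4$-regular, and $|C|=2n$. The motions of $C$ are therefore the multiples of a single motion $m$, which we now fix. No three vertices of $\tilde C$ are collinear, and we have the following.
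\begin{itemize}
\item[(A)] \emph{The four values of $t$ at any vertex are distinct.} If two were equal to $\tau$, then by \eqref{eq:t} all four would be.
\item[(B)] \emph{$\tilde C$ has no triangle.} Indeed, $t$ would be constant on it.
\item[(C)] \emph{$j\not\equiv0,\pm1\pmod{|\langle C\rangle|}$.} Otherwise the last paragraph of the proof of Lemma~\ref{lem:body} gives a non-zero motion that is trivial on $N[v]$ for each representative $v$.
\end{itemize}

\medskip\noindent\textbf{Step 2: $C$ has no loop.}
Let $v$ have a loop of gain $g$, and write $p_v=(x,y)$, $m_v=(a,b)$ and $g'=\chi(g)$. After division by $1-g^{-1}$, the row of the loop is
\begin{equation}\label{eq:loop}
(1-gg')\,ya+(g'-g)\,xb.
\end{equation}

Suppose that $v$ has a second loop, of gain $h\neq g^{\pm1}$, so that $C$ consists of these two loops. Since $g,h\neq\pm1$, this is impossible for $k=4$. For $k=6$, one of $g,h$ has order $3$, contrary to (B). So $k$ is odd. With $h'=\chi(h)$, the dependence of the two rows says that
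\begin{equation}\label{eq:minus}
(1-gg')(h'-h)=(1-hh')(g'-g).
\end{equation}
If both sides vanish, then, as $g^2,h^2\neq1$, either $gg'=hh'=1$, or $g'=g$ and $h'=h$. Both contradict (C). Otherwise, apply to \eqref{eq:minus} the automorphism $\gamma\mapsto\gamma^2$ of $\mathbb{Q}(\gamma)$, and divide the result by \eqref{eq:minus}. This gives
\[
(1+gg')(h'+h)=(1+hh')(g'+g).
\]
The sum and the difference of this equation and \eqref{eq:minus} are
\[
(h'-g')(1-gh)=0\qquad\text{and}\qquad(h-g)(1-g'h')=0.
\]
Hence $g'=h'$ and $g'h'=1$. As $k$ is odd, $g'=h'=1$, again contrary to (C).

So $v$ has one loop and two further neighbours $u,w\notin\Gamma v$. The $2n-3$ edges not at $v$ are independent. Their rows therefore vanish only on the multiples of one field $m^*$ on $V(\tilde C)\setminus\Gamma v$, and we may take $m^*$ to have entries in $\mathbb{F}$. Write $m=sm^*$ outside $\Gamma v$. The three rows at $v$ vanish on $(a,b,s)\neq0$, so
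\[
\det\begin{pmatrix}
y-y_u&x-x_u&(p_v-p_u)\cdot m^*_u\\
y-y_w&x-x_w&(p_v-p_w)\cdot m^*_w\\
(1-gg')y&(g'-g)x&0
\end{pmatrix}=0.
\]
By genericity, this is an identity in $\mathbb{F}[x,y]$. Its cubic part is $\pm(1+g)(1-g')\,xy\;p_v\cdot(m^*_u-m^*_w)$, so $g'=1$ or $m_u=m_w$. In the first case $t_{v,gv}=t_{g^{-1}v,v}$. In the second $t_{vu}Jd_u=t_{vw}Jd_w$, so $t_{vu}=t_{vw}=0$. Both contradict (A).

\medskip\noindent\textbf{Step 3: $\sum_{w\in N(v)}\omega_{vw}=0$ for every vertex $v$.}
By Lemma~\ref{lem:eq}, the four linear equations
\begin{equation}\label{eq:lin}
\xi\cdot(m_v-m_w)+d_w\cdot\eta=0\qquad(w\in N(v))
\end{equation}
in $(\xi,\eta)\in\mathbb{C}^2\times\mathbb{C}^2$ are dependent. So they have a non-zero solution, and $\xi\neq0$ because the $d_w$ span $\mathbb{C}^2$. If $\xi\cdot\eta=0$, then $\eta=\tau J\xi$ for some $\tau$, and \eqref{eq:lin} becomes $(t_{vw}-\tau)\,\xi\cdot Jd_w=0$. At most one $d_w$ is parallel to $\xi$, so this contradicts (A). Thus $\xi\cdot\eta\neq0$.

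Replace $p_v$ by $p_v+s\xi$ and $m_v$ by $m_v+s\eta$, and change the rest of $\Gamma v$ symmetrically. Call the new configuration $q_s$. By \eqref{eq:lin}, every edge at $v$ now has strain $s^2\,\xi\cdot\eta$, while edges that miss $\Gamma v$ still have strain zero. So \eqref{eq:id} gives $\sum_w\omega_{vw}(q_s)=0$ for $s\neq0$, and hence for $s=0$.

By genericity, $\sum_w\omega_{vw}(q)=0$ for all $q$. Lemma~\ref{lem:eq} now says that the $\omega_{vw}$ are the coefficients of the affine dependence among the four points $p_w$, which is unique up to a scalar, and that the four velocities $m_w$ satisfy the same dependence. So there is an affine map $A_v$ with $m_w=A_v(p_w)$ for all $w\in N(v)$.

\medskip\noindent\textbf{Step 4: every edge of $C$ is parallel to another edge.}
For each vertex $v$, the polynomial
\[
F_v(z)=(z-p_v)\cdot(A_v(z)-m_v)
\]
has degree at most $2$ and vanishes at the five points of $N[v]$. If it were identically zero, then $A_v$ would be a trivial motion with $A_v(p_v)=m_v$, and $v$ would be stiff. So it defines a conic $Q_v$, which is irreducible by Lemma~\ref{lem:col}.

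Suppose that $N(u)\cap\Gamma v=\{v\}$, and let $z\in Q_v$. The function $z'\mapsto F_v(z')-(z'-z)\cdot A_v(z')$ is affine and vanishes at $z$. So there is a vector $\eta$ such that
\[
F_v(z')=(z'-z)\cdot(A_v(z')-\eta)\qquad\text{for all }z'.
\]
Take $z'=p_w$ for $w\in N(v)$. We see that if $v$ is moved to $z$ and given the velocity $\eta$, with the rest of $\Gamma v$ following symmetrically, then we obtain a motion of the new configuration $q$. For all but finitely many $z\in Q_v$ we have $\omega_{uv}(q)\neq0$. Then Lemma~\ref{lem:eq} and Step 3, applied at $u$, express $z$ and $\eta$ as the same affine combination of the positions and velocities of the other three neighbours of $u$. These have not changed, so $\eta=A_u(z)$. As the edge $uv$ has zero strain, $F_u(z)=0$. Hence $Q_u=Q_v$.

Let $r\in N(u)\setminus\{v\}$. By (B), $N(v)\cup\{r\}$ consists of five vertices, and all of them lie on $Q_v$ and outside $\Gamma v$. They determine $Q_v$, which is therefore defined over $\mathbb{F}$. But $p_v\in Q_v$, contrary to genericity.

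\medskip\noindent\textbf{Step 5: $C$ is an odd double cycle.}
By Step 4, either $C$ consists of four parallel edges, or it is a cycle of length $n\geq3$ with every edge doubled.

In the first case, let $N(u)=\{g_1v,\dots,g_4v\}$ with $g_1=1$. The numbers $\omega_i=\omega_{u,g_iv}$ satisfy $\sum\omega_i=\sum\omega_ig_i=\sum\omega_ig_i^{-1}=0$. The affine dependence at $v$ shows that the numbers $\omega_{v,g_i^{-1}u}=\chi(g_i)\omega_i$ satisfy the same system, which has rank $3$. So $\chi(g_i)=1$ for all $i$, contrary to (C).

In the second case, let $N(u)=\{v,gv,r,hr\}$. Consider the rational functions $\kappa=\omega_{u,gv}/\omega_{uv}$ and $\lambda=\omega_{ur}/\omega_{uv}$. The affine dependence at $u$ reads
\[
p_v+\kappa\,gp_v+\lambda\,p_r-(1+\kappa+\lambda)\,hp_r=0.
\]
We also have $\kappa=\chi(g)^{-1}\omega_{v,g^{-1}u}/\omega_{vu}$. So $\kappa$ is determined by the positions of $N(v)$, and does not involve $p_v$. Differentiating the dependence with respect to $x_v$ gives
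\[
(1+\kappa g,\,0)+\frac{\partial\lambda}{\partial x_v}\,(p_r-hp_r)=0.
\]
The second coordinate of $p_r-hp_r$ is non-zero, so $\kappa g=-1$. Using $y_v$ instead gives $\kappa g^{-1}=-1$. Hence $g=-1$ and $\kappa=1$, and this holds at both ends of every doubled edge.

In particular $\omega_{u,-v}=\omega_{uv}=\omega_{-u,v}$, so $\chi(-1)=1$ and $j$ is even. By Step 3, $\omega_{ur}=-\omega_{uv}$, so $\omega$ alternates in sign along the cycle. Going once round the cycle, with total gain $\delta$, gives $\chi(\delta)=(-1)^n$. By (C), $\chi$ is non-trivial on $\langle C\rangle=\langle-1,\delta\rangle$, so $n$ is odd and $\chi(\delta)=-1$. For $k=6$ and even $j$, the values of $\chi$ are cube roots of unity. Hence $k=4$, $j=2$ and $\delta=\gamma^{\pm1}$.
\end{proof}

\section{Reducing a stress at a stiff vertex}\label{sec:red}

Let $E$ be an edge set. A \emph{body} of $E$ is a maximal subset of $V(\tilde E)$, with at least two vertices, on which every motion of $E$ is trivial. Distinct bodies share at most one vertex, $\Gamma$ permutes the bodies, and every edge of $\tilde E$ lies in a body. The \emph{cluster} of a body $B$ is the set of all edges, in $E$ or not, that have a lift inside $B$. Any two clusters are equal or disjoint. Their union $\overline E$ contains $E$, and every motion of $E$ is a motion of $\overline E$.

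\begin{proposition}\label{prop:red}
Every stress supported on $\overline E$ is a sum of stresses, each supported on a single cluster or, if $(k,j)=(4,2)$, on an odd double cycle contained in $\overline E$.
\end{proposition}
\begin{proof}
We use induction on the number of free vertices of the support. A stress is a sum of stresses of circuits in its support, so consider the stress $\sum_{e\in C}\omega_eR_e=0$ of a circuit $C\subseteq\overline E$. A single edge lies in one cluster, so by Proposition~\ref{prop:stiff} we may assume that $C$ has a stiff vertex $v$. Then $N[v]$, taken in $\tilde C$, lies in a body $B$ of $E$. Let $S$ be the set of edges of $C$ at $v$, let $B'=(B\cap V(\tilde C))\setminus\Gamma v$, and let $K$ be the set of all edges with a lift inside $B'$.

\medskip\noindent\textbf{Claim.} \emph{Every field $m$ on $V(\tilde C)\setminus\Gamma v$ on which the rows of $K$ vanish extends to a field on which the rows of $S$ vanish.}

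\medskip
We first show that $m$ is trivial on $B'$. All pairs in $B'$ have zero strain, so by Lemma~\ref{lem:col} the only case to check is $B'=\{v_0,w,-w\}$, with $k$ even. If $j$ is even, then $m_{v_0}=0$, $m_{-w}=-m_w$ and $m_w\cdot p_w=0$, so $m$ is a rotation on $B'$. If $j$ is odd, then every motion of $E$ has equal velocities at $w$ and $-w$. It is therefore constant on $B$, and in particular agrees at $v_0$ and $w$. By symmetry it takes the same value on all of $\Gamma w$. So $\Gamma w\subseteq B'$ by the maximality of $B$, and this case does not occur.

Let $\mu$ be a trivial motion that agrees with $m$ on $B'$, and let $\Gamma_B$ be the stabiliser of $B$. For $g\in\Gamma_B$, the trivial motion $z\mapsto\chi(g)g\mu(g^{-1}z)$ also agrees with $m$ on $B'$. By averaging, we may assume that $\mu(gz)=\chi(g)g\mu(z)$ for all $g\in\Gamma_B$. Now put $m_v=\mu(p_v)$. If $gv$ is a neighbour of $v$, then so is $g^{-1}v$. In that case $B$ and $gB$ share $v$ and $gv$, so $g\in\Gamma_B$ and $m_{gv}=\mu(p_{gv})$. All other neighbours of $v$ lie in $B'$. So $m$ is trivial on $N[v]$, and the claim follows.

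\medskip
The linear form $\sum_{e\in S}\omega_eR_e=-\sum_{e\in C\setminus S}\omega_eR_e$ does not involve the velocity at $v$. By the claim, it vanishes wherever the rows of $K$ do, so it is a combination of these rows. Hence the stress of $C$ is the sum of a stress supported on $S\cup K$ and a stress supported on $(C\setminus S)\cup K$. The first set lies in the cluster of $B$, and the second has fewer free vertices than $C$.
\end{proof}

\section{Final combinatorial results}\label{sec:final}

\begin{theorem}\label{thm:ind}
Let $k\geq5$ be odd or let $k\in\{4,6\}$, and suppose that $(k,j)\neq(4,2)$. An edge set is independent if and only if it is $j$-sparse.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:count}(i), it is enough to show that no circuit $C$ is $j$-sparse. Apply Proposition~\ref{prop:red} with $E=C$. The clusters are disjoint, so the restriction of the stress of $C$ to each cluster is again a stress. As $C$ is a circuit, it lies in one cluster. Now apply Corollary~\ref{cor:count}(ii).
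\end{proof}

One pair $(k,j)$ remains. Call a non-empty edge set $H$ on free vertices \emph{$(2,3)$-tight} if $|H|=2n(H)-3$ and $|X|\leq2n(X)-3$ for all non-empty $X\subseteq H$.

\begin{definition}
Let $k=4$ and let $D$ be an odd double cycle. For each $e\in D$, let $H_e$ be a $(2,3)$-tight edge set whose vertices include the ends of $e$, such that $H_e\cup\{e\}$ is balanced. The choice $H_e=\{e\}$ is allowed. If the sets $H_e$ are pairwise disjoint, their union is called a \emph{braced odd double cycle}.
\end{definition}

\begin{theorem}\label{thm:four}
Let $(k,j)=(4,2)$. An edge set is independent if and only if it is $2$-sparse and contains no braced odd double cycle.
\end{theorem}
\begin{proof}
With suitable representatives, the rows of a balanced set on free vertices do not depend on $j$. So, by Theorem~\ref{thm:ind} with $j=0$, such a set is independent exactly when $|X|\leq2n(X)-3$ for all its non-empty subsets $X$.

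Here $\chi(g)=g^2$. For a field $m$, put $r_v=p_v\cdot m_v$, so that $r_{gv}=\chi(g)r_v$. The strains of the pairs $\{u,v\}$ and $\{u,-v\}$ add up to $2(r_u+r_v)$. Given an odd double cycle $D$ of length $l$, lift its cycle to a path $v_1,\dots,v_{l+1}=\gamma^{\pm1}v_1$. Then
\[
\sum_{i=1}^l(-1)^i(r_{v_i}+r_{v_{i+1}})=-r_{v_1}-r_{v_{l+1}}=0,
\]
so $D$ has a stress that is non-zero on every edge. In a braced odd double cycle, each $R_e$ is a non-zero combination of the rows of $H_e$. Substituting these combinations gives a non-zero stress. With Corollary~\ref{cor:count}(i), this proves necessity.

Conversely, let $C$ be a $2$-sparse circuit. By Corollary~\ref{cor:count}(ii), it does not lie in one of its own clusters. Call an odd double cycle in $\overline C$ \emph{split} if it does not lie in one cluster. By Proposition~\ref{prop:red}, the stress of $C$ is a sum of stresses on clusters, plus a sum $\sigma$ of stresses on split cycles. We have $\sigma\neq0$, as in the proof of Theorem~\ref{thm:ind}.

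\medskip\noindent\textbf{Claim.} \emph{If a cluster contains an edge $e$ of a split cycle $D$, then it avoids $v_0$, is balanced, and contains no other edge of any split cycle.}

\medskip
Let $uv$ be a lift of $e$, lying in the body $B$. The graph $\tilde D$ is connected, and for every motion of $C$ the function $r$ changes sign along each of its edges. If $r_u=0$, then $m_w=\theta_wJp_w$ at every vertex $w$ of $\tilde D$, and the edges force all $\theta_w$ to be equal. As $D$ is split, this cannot happen for every motion of $C$. So choose a motion with $r_u\neq0$, and let it be $\tau Jz+c$ on $B$. Then $r_w=p_w\cdot c$ for $w\in B$, so $c\neq0$ and $c$ is orthogonal to $p_u+p_v$.

Since $m_{v_0}=0$, we have $v_0\notin B$. A pin $(w,g)$ of $B$ would make $c$ orthogonal to the non-zero vector $gp_w-\chi(g)p_w$, which by genericity is not parallel to $p_u+p_v$. So $B$ meets each orbit at most once, and its cluster is balanced. A second lift $u'v'$ in $B$ of an edge of a split cycle would then involve a third orbit. It would make $c$ orthogonal to $p_{u'}+p_{v'}$, which is impossible for the same reason. This proves the claim.

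\medskip
Let $D$ be a circuit in the support of $\sigma$. It has no loops, so each of its vertices meets at least two of its edges. By the claim, its edges lie in distinct clusters of $C$. So it has no stiff vertex, and by Proposition~\ref{prop:stiff} it is an odd double cycle. Let $e\in D$ lie in the cluster $X$. Restricting the decomposition of the stress of $C$ to $X$ shows that $\sigma_eR_e$ is a combination of the rows of $C\cap X$. If $e\in C$, put $H_e=\{e\}$. Otherwise $e$ forms a balanced circuit with some $H_e\subseteq C\cap X$, and by the first paragraph $H_e$ is $(2,3)$-tight and covers the ends of $e$. The sets $H_e$ form a braced odd double cycle in $C$.
\end{proof}

The rows of $G$ have rank at most $N_j$, with equality exactly when $G$ has $N_j$ independent edges. So \eqref{eq:N} and Theorems~\ref{thm:ind} and~\ref{thm:four} give the main result.

\begin{theorem}\label{thm:main}
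Let $k\geq5$ be odd or let $k\in\{4,6\}$. Let $(\tilde G,p)$ be a $\mathcal{C}_k$-generic framework, with or without a fixed vertex, and let $G$ be its gain graph. Then $(\tilde G,p)$ is infinitesimally rigid if and only if all of the following hold.
\begin{itemize}
\item $G$ has a $(2,0,3,1)$-gain tight spanning subgraph.
\item $G$ has a $(2,1,3,1)$-gain tight spanning subgraph which, if $k$ is even, satisfies \eqref{eq:missing}.
\item For each $2\leq j\leq k-2$, $G$ has a $\mathbb{Z}_k^j$-gain tight spanning subgraph which, if $k=4$, contains no braced odd double cycle.
\end{itemize}
\end{theorem}

Here the terminology is translated by Remark~\ref{rem:dict}. For odd $k$, this is \cite[Theorem 7.6]{LS} without the bound on $k$. Theorem~\ref{thm:ind} also gives the characterisation of $\rho_j$-symmetric isostaticity in \cite[Theorem 7.5]{LS}, for all odd $k$ and for $k=6$.

\section{Rotation groups of order 4 and 6}\label{sec:even}

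We finish by showing that neither of the two extra conditions in Theorem~\ref{thm:main} can be dropped. Both examples satisfy all three conditions of \cite[Theorem 7.6]{LS}, and both are infinitesimally flexible.

\begin{example}
Let $k\in\{4,6\}$, and let $G$ have three free vertices $u,v,w$. At each of $u$ and $v$, place two loops of gains $\gamma$ and $\gamma^2$. At $w$, place a loop of gain $-1$, and add the edges $wu$ and $wv$.

Keeping one loop at each vertex gives a spanning subgraph that is both $(2,0,3,1)$-gain tight and $(2,1,3,1)$-gain tight. Deleting instead just the loop at $w$ gives a spanning subgraph that is $j$-tight for all $2\leq j\leq k-2$. Indeed, a set containing both loops at $u$, or both at $v$, has gain group $\Gamma$ and is not near-balanced, so it has $\beta_j=0$. Any other connected set is a tree, or has $\beta_j\leq1$ and at most one loop at each vertex.

Now take $j=1$. By \eqref{eq:loop}, the two loops at $u$ have proportional rows, as do the two at $v$, and the row of the loop at $w$ is zero. So the rank is at most $4$, whereas $N_1=5$.
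\end{example}

\begin{example}
Let $k=4$, and let $G$ be the odd double cycle on three vertices. Its three pairs of parallel edges have gains $\{1,-1\}$, $\{1,-1\}$ and $\{\gamma,-\gamma\}$. Then $\langle G\rangle=\Gamma$, and $G$ is not near-balanced, because deleting any vertex leaves an unbalanced pair. Every set of at least four edges is unbalanced, and every set of five edges has gain group $\Gamma$. It follows that $G$ is $2$-tight, and that deleting any one edge gives a $j$-tight subgraph for $j=0,\pm1$. In particular, \eqref{eq:missing} holds.

However, for $j=2$ the six rows are dependent, by the proof of Theorem~\ref{thm:four}, whereas $N_2=6$. So this framework, with $12$ joints and $24$ bars, is infinitesimally flexible. The example also contradicts the case $k=4$ of \cite[Theorem 7.5]{LS}, and of the result for free actions as it is quoted in \cite[Theorem 7.3]{LS}.
\end{example}

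The assumption on $k$ was used only for a vertex with two loops in Step 2 of Proposition~\ref{prop:stiff}, and in the last lines of Step 5. For even $k\geq8$, the first of these cases does occur: it is the counterexample in \cite[Section 8]{LS}. It would be interesting to turn these two exceptions into a characterisation for every even order.

\end{document}
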